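\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}

\title[A short proof of the sharp transition for stirring on trees]{A short proof of the sharp phase transition\\ in the random stirring model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Hammond's theorem that the random stirring model on a regular tree of high degree has a single critical point for infinite cycles, together with his bounds on this point. Existing proofs combine separate constructions of infinite cycles for small and for large times. We replace these with one explicit criterion that is monotone in time. The transition is shown to be sharp for every offspring degree $d \geq 4$, where $d \geq 16$ was previously needed.
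\end{abstract}

\maketitle

\section{Introduction}

Let $\tree$ be the tree with root $\phi$ in which every vertex has $d \geq 2$ offspring. Equip the edges with independent Poisson clocks of rate one. The random stirring model at time $t$ is the permutation $\sigma_t$ of $V(\tree)$ obtained by placing a particle at each vertex and, whenever a clock rings during $[0,t]$, exchanging the particles at the two ends of its edge. Write $p(t)$ for the probability that the cycle of $\phi$ in $\sigma_t$ is infinite.

An extra transposition may split a cycle, so it is not evident that infinite cycles persist once they have appeared. Hammond \cite[Theorem 1.1]{hammondtwo} proved that they do when $d \geq 764$. The next result contains his theorem.

\begin{theorem}\label{thm}
Let $d \geq 4$. There exists $T_c(d) \in (0,\infty)$ such that $p(t) = 0$ for $t < T_c(d)$ and $p(t) > 0$ for $t > T_c(d)$. Moreover,
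\begin{enumerate}
\item $T_c(d) \geq d^{-1} + \tfrac12 d^{-2}$;
\item $T_c(d) \leq d^{-1} + 2 d^{-2}$ if $d \geq 6$;
\item for each $\epsilon > 0$, $T_c(d) \leq d^{-1} + \big(\tfrac76 + \epsilon\big) d^{-2}$ for all high enough $d$.
\end{enumerate}
\end{theorem}

\subsection{Glossary of notation}

The recurring symbols are listed here for reference.

\begin{center}
\small
\begin{tabular}{ll}
$e^+, e^-$ & the parent and child endpoints of the edge $e$ \\
$L_k$ & the time that $X_k$ spends on the pole at $\phi$ in one period \\
$M$ & the cluster of $\phi$ among edges supporting at least two bars \\
$m(t)$ & the mean number of exits from $M$ \\
$\tree_{[v]}$ & the subtree formed by $v$ and its descendants \\
$X$ & the meander from $(\phi,0)$ among all bars \\
$X_k$ & the meander from $(\phi,0)$ among the bars on the first $k$ branches
\end{tabular}
\end{center}

\subsection{Cyclic-time random meander}

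We use the standard picture of the cycles of $\sigma_t$ from \cite{toth,angel}, in the terminology of \cite{hammondone,hammondtwo}. Fix $t > 0$. The \emph{pole} at a vertex $v$ is the circle $\{v\} \times (\R/t\Z)$, of length $t$. A ring of the clock on the edge $e$ at time $h \in [0,t)$ is a \emph{bar} $(e,h)$, of \emph{height} $h$ and with \emph{joints} $(e^+,h)$ and $(e^-,h)$. Almost surely the heights are distinct and non-zero. The law of the bars is invariant under a common rotation of the poles.

Given any subcollection of the bars, the \emph{meander} among them moves up its current pole at unit speed, and jumps across each bar whose joint it reaches. It is right-continuous, so that a meander begun at a joint does not jump at time zero. The meander $X$ from $(\phi,0)$ among all bars satisfies $X(jt) = (\sigma_t^j(\phi),0)$ for $j \geq 0$.

To see that these rules make sense, cut $\R/t\Z$ into finitely many arcs shorter than $1/d$. The edges supporting a bar with height in a given arc form a subcritical percolation. Almost surely, then, every meander makes finitely many jumps in bounded time, and it may equally be run backwards.

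Call a meander \emph{closed} if it returns to its starting point. A closed meander is periodic, visits finitely many poles, and passes through each point of its range once per period. \emph{Run backwards, it traces the same range in reverse order.} Conversely, since the motion is invertible, a meander confined to finitely many poles is closed. In particular, $1 - p(t)$ is the probability that $X$ is closed.

\subsection{Earlier work on the random stirring model}

The model is due to Harris \cite{harris}, and T\'oth \cite{toth} related its cycles to the quantum Heisenberg ferromagnet. Infinite cycles at large times are now known on $\Z^d$ for $d \geq 5$ \cite{elboimsly}.

On trees, the proof in \cite{hammondtwo} has three substantial parts. Angel's branching construction \cite{angel} gives infinite cycles for a bounded range of times, and is the source of the constant $7/6$. An analysis of the meander by means of ``useful bars'' \cite{hammondone} treats large times. A Russo formula, with estimates on pivotal bars, gives monotonicity near $d^{-1}$. Hammond and Hegde \cite{hammondhegde} simplified the second part, extended all three to a more general loop model, and reached $d \geq 56$.

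Betz, Ehlert, Lees and Roth \cite{belr} replaced the third part with an exact Galton--Watson criterion, and proved for $d \geq 3$ that the transition is sharp within $(0,d^{-1/2})$. To rule out a later return to finite cycles, they appeal to the small-time and large-time constructions in \cite{hammondhegde}, and thereby obtain a unique transition for $d \geq 16$. Their paper also expands $T_c$ in powers of $d^{-1}$, refining the formula $T_c = d^{-1} + d^{-2} + o(d^{-2})$ of Bj\"ornberg and Ueltschi \cite{bu}. We do not reprove these finer asymptotics, nor do we settle the cases $d=2$ and $d=3$.

\subsection{A criterion for infinite cycles, and monotonicity near the transition}

Theorem~\ref{thm} rests on two propositions. The first is, to our knowledge, new. It does the work of both the small-time and the large-time constructions, because its hypothesis is plainly monotone in $t$.

\begin{proposition}\label{propcrit}
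Let $d \geq 2$ and $t > 0$. Then $p(t) > 0$ provided that
\begin{equation}\label{eqcrit}
 d \int_0^t (1+s)^{d-1} e^{-(d+1)s} \dd s > 1 \, .
\end{equation}
\end{proposition}

The second proposition, and the method by which we prove it, are due to Betz, Ehlert, Lees and Roth \cite{belr}. We give a complete proof, which for the stirring model takes about a page.

\begin{proposition}\label{propmono}
Let $d \geq 2$ and $0 < t < t' \leq d^{-1/2}$. If $p(t) > 0$, then $p(t') > 0$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{thm}.}
Since $\log(1+s) \geq s - s^2/2$, the integrand in (\ref{eqcrit}) is at least $\exp\{-2s - ds^2/2\}$. By Jensen's inequality, its mean over $[0,u]$ is at least $\exp\{-u - du^2/6\}$. Proposition~\ref{propcrit} thus shows that
\begin{equation}\label{eqsimple}
 \log (du) > u + \tfrac16 du^2 \quad \Longrightarrow \quad p(t) > 0 \ \text{ for all } t \geq u \, .
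\end{equation}
This applies to $u = d^{-1/2}$ when $d \geq 4$, because $\tfrac12 \log d \geq \log 2 > \tfrac23 \geq d^{-1/2} + \tfrac16$. Set $T_c = \inf\{t > 0 : p(t) > 0\}$. Then $p$ vanishes below $T_c$, and by Proposition~\ref{propmono} and the case just checked, $p(t) > 0$ for every $t > T_c$.

The cycle of $\phi$ lies in the cluster of $\phi$ among edges supporting at least one bar. This cluster is almost surely finite when $d(1-e^{-t}) < 1$. Hence $T_c \geq -\log(1-d^{-1}) \geq d^{-1} + \tfrac12 d^{-2}$, which is (1).

For $u = d^{-1} + cd^{-2}$ with $c > 0$, the hypothesis of (\ref{eqsimple}) reads
$$
 d \log (1 + c/d) > (1 + c/d) + \tfrac16 (1 + c/d)^2 \, .
$$
As $d$ grows, the left side increases to $c$ and the right side decreases to $7/6$. This gives (3). It also gives (2), since for $c = 2$ and $d = 6$ we have $6\log\tfrac43 > 1.7 > \tfrac{44}{27}$. \qed

\subsubsection{The structure of the rest of the paper}
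Sections \ref{seccrit} and \ref{secmono} prove Propositions \ref{propcrit} and \ref{propmono}. They are independent of each other. Beyond elementary properties of Poisson processes, we use only the extinction criterion for Galton--Watson processes.

The idea of Section~\ref{seccrit} is to suppose that all cycles are finite and to exploit this. A closed meander must cover its own past as well as its future, and this forces it to spend a long time at the root. It then enters so many unexplored subtrees that the probability of reaching generation $n$ would have to grow with $n$, which is absurd. Recursive inequalities for such probabilities appear in \cite{bu,bel,hammondtwo}, and first entrances to unexplored subtrees are used in \cite{hammondone}. The time that a loop spends on poles is estimated in \cite{klm}, for a different purpose, by means of random surfaces. The main new step here is Lemma~\ref{lemtime}, in which the branches at the root are added one at a time.

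\section{Closed meanders linger at the root: the proof of Proposition \ref{propcrit}}\label{seccrit}

\emph{Throughout this section, we assume that $p(t) = 0$.} We will show that (\ref{eqcrit}) fails.

Let $w_1,\ldots,w_d$ be the offspring of $\phi$. The $k$-th \emph{branch} consists of the edge $e_k = (\phi,w_k)$ and the tree $\tree_{[w_k]}$. For $0 \leq k \leq d$, let $X_k$ be the meander from $(\phi,0)$ among the bars on the first $k$ branches. The event that $e_{k+1},\ldots,e_d$ support no bars has positive probability and is independent of $X_k$, and on this event $X_k = X$. Thus every $X_k$ is almost surely closed.

Let $L_k \leq t$ be the time that $X_k$ spends on the pole at $\phi$ during one period. For $s \in [0,L_k)$, let $x_k(s)$ be the point of this pole that $X_k$ occupies when it has spent time $s$ there. The map $x_k$ is injective and preserves length. Therefore, given $X_k$, an independent rate one Poisson process on the pole at $\phi$ pulls back under $x_k$ to a rate one Poisson process on $[0,L_k)$.

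\begin{lemma}\label{lemtime}
For $0 \leq k \leq d$ and $0 \leq s < t$, we have $\PR(L_k > s) \geq \big( (1+s)e^{-s} \big)^k$.
\end{lemma}

\noindent{\bf Proof.}
We have $L_0 = t$. For $k \geq 1$, condition on the bars on the first $k-1$ branches, and suppose that $\ell := L_{k-1} > s$. It is enough to show that $L_k \leq s$ has conditional probability at most $1 - (1+s)e^{-s}$.

The parent joints of the bars on $e_k$ pull back under $x_{k-1}$ to a rate one Poisson process on $[0,\ell)$. If it is empty, then $X_k = X_{k-1}$ and $L_k > s$. Otherwise, let $\alpha$ be its first point and $\ell - \beta$ its last. The meander $X_k$ agrees with $X_{k-1}$ until it meets a bar on $e_k$, so it covers $x_{k-1}\big([0,\alpha)\big)$. For the same reason, when run backwards it covers $x_{k-1}\big((\ell - \beta,\ell)\big)$. Since $X_k$ is closed, both of these disjoint sets lie in its range. Hence
$$
 L_k \geq \alpha + \beta \, .
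$$
On the region $\{a, b > 0, \ a + b < \ell\}$, the pair $(\alpha,\beta)$ has density $e^{-a-b}$. As $s < \ell$, the conditional probability that $L_k \leq s$ is therefore at most
$$
 \int_0^s \int_0^{s-a} e^{-a-b} \dd b \dd a = 1 - (1+s)e^{-s} \, . \qed
$$

\begin{lemma}\label{lemescape}
We have $\displaystyle \ d \, \E \int_0^{L_{d-1}} e^{-2s} \dd s \leq 1$.
\end{lemma}

\noindent{\bf Proof.}
Place \emph{traps} on the pole at $\phi$ according to a rate one Poisson process independent of the bars. (They stand in for the bars on an edge joining $\phi$ to a parent.) Let $a_n$ be the probability that $X$ reaches generation $n$ of $\tree$ before meeting a trap, so that $a_0 = 1$. Write $L = L_{d-1}$, and let $D$ be the highest generation visited by $X_{d-1}$, which is almost surely finite. We claim that, for $n \geq 0$,
\begin{equation}\label{eqrec}
 a_{n+1} \geq \mu_n a_n \, , \qquad \text{where} \quad \mu_n = d \, \E \Big[ \mathbf{1}_{\{D \leq n\}} \int_0^L e^{-2s} \dd s \Big] \, .
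\end{equation}

By symmetry, $a_{n+1} = d \, \PR(F)$, where $F$ is the event that $X$ reaches generation $n+1$ before meeting a trap, and first reaches it in the $d$-th branch. Condition on the bars on the first $d-1$ branches, and suppose that $D \leq n$. The traps and the parent joints of the bars on $e_d$ pull back under $x_{d-1}$ to two independent rate one Poisson processes on $[0,L)$. The first point of their union lies in $\mathrm{d}s$ and comes from a bar with probability $e^{-2s} \dd s$. Condition further on this outcome, and let $(e_d,h)$ be the bar in question. Then $X$ follows $X_{d-1}$, meeting neither a trap nor generation $n+1$, until it crosses this bar and arrives at $(w_d,h)$.

Let $Y$ be the meander from $(w_d,h)$ among the bars on $\tree_{[w_d]}$. These bars are unaffected by the conditioning. Independently of them, the other bars on $e_d$ form a rate one Poisson process on a subset of the heights, namely those not in $x_{d-1}([0,s])$. Their child joints may thus be regarded as a subset of a rate one process of traps on the pole at $w_d$. By rotation invariance, with conditional probability at least $a_n$, the meander $Y$ descends $n$ generations below $w_d$ before meeting any of these joints. In that case it does so before returning to $(w_d,h)$, since after such a return it would only repeat itself. Up to that moment, then, $Y$ meets no bar on $e_d$, so that $X$ follows $Y$ and $F$ occurs. Integrating over $s$ and the first $d-1$ branches yields (\ref{eqrec}).

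By (\ref{eqrec}), $\mu_0 \mu_1 \cdots \mu_{n-1} \leq a_n \leq 1$ for all $n \geq 1$. Now $\mu_0 > 0$, because $\PR(D = 0) > 0$, and $\mu_n$ increases to $d \, \E \int_0^L e^{-2s} \dd s$ by monotone convergence. This limit therefore cannot exceed one. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{propcrit}.}
If $p(t) = 0$, then Lemmas \ref{lemescape} and \ref{lemtime} give
$$
 1 \geq d \int_0^t e^{-2s} \, \PR(L_{d-1} > s) \dd s \geq d \int_0^t (1+s)^{d-1} e^{-(d+1)s} \dd s \, . \qed
$$

\section{Renewal at single bars: the proof of Proposition \ref{propmono}}\label{secmono}

In this section, which follows the approach of \cite{belr}, we suppose that $0 < t \leq d^{-1/2}$. Let $M$ be the cluster of $\phi$ among the edges supporting at least two bars. An edge has this property with probability at most $t^2/2 < d^{-1}$, so $M$ is almost surely finite. For a finite subtree $S$ containing $\phi$, let $\partial S$ be the set of edges outside $S$ whose parent vertex is in $S$. Each edge of $\partial M$ supports at most one bar.

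The \emph{inner meander} is the meander from $(\phi,0)$ among the bars on $M$. It is closed, since $M$ is finite. An \emph{exit} is a bar on an edge of $\partial M$ whose parent joint is visited by the inner meander. Let $Z$ be the number of exits, and set $m(t) = \E Z$. Proposition~\ref{propmono} is immediate from the next two lemmas.

\begin{lemma}\label{lemgw}
We have $p(t) > 0$ if and only if $m(t) > 1$.
\end{lemma}

\noindent{\bf Proof.}
For an exit $b = (e,h)$, let $Y_b$ be the meander from $(e^-,h)$ among the bars on $\tree_{[e^-]}$. Given the bars on $M$ and $\partial M$, the bar collections on these disjoint subtrees, each rotated so that $Y_b$ starts at height zero, are independent copies of the original collection.

The meander $X$ follows the inner meander until it meets an exit $b$. It then crosses $b$ and follows $Y_b$. Since $b$ is the only bar on its edge, $X$ comes back precisely when $Y_b$ is closed. In that case it recrosses $b$ after one full period of $Y_b$, and resumes the inner meander where it left off. Thus
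\begin{equation}\label{eqclosed}
\begin{gathered}
 \text{$X$ is closed if and only if $Y_b$ is closed for every exit $b$,} \\
 \text{and the range of $X$ then contains that of every $Y_b$.}
\end{gathered}
\end{equation}
It follows that $q = 1 - p(t)$ satisfies $q = \E \, q^Z$. If $m(t) \leq 1$, then, since $\PR(Z = 0) > 0$, the only solution of this equation in $[0,1]$ is $q = 1$. Hence $p(t) = 0$.

Suppose instead that $m(t) > 1$. Declare the offspring of an exit $b$ to be the exits in the copy of the model associated to $b$, and iterate. We obtain a Galton--Watson process with the offspring law of $Z$, whose individuals are bars on distinct edges, and which survives with positive probability. If $X$ is closed, then repeated use of (\ref{eqclosed}) shows that it visits the child joint of every individual, so that there are only finitely many individuals. Hence $p(t) > 0$. \qed

\begin{lemma}\label{lemmean}
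The function $m$ is non-decreasing on $(0,d^{-1/2}]$.
\end{lemma}

\noindent{\bf Proof.}
A \emph{pattern} consists of a finite subtree $S$ containing $\phi$, an integer $n_e \geq 2$ for each edge $e$ of $S$, and an edge $f \in \partial S$. Say that it \emph{occurs} if $M = S$, each edge $e$ of $S$ supports exactly $n_e$ bars, and $f$ supports exactly one. If $S$ has $k \geq 0$ edges, then $\partial S \setminus \{f\}$ has $d(k+1) - k - 1 = (d-1)(k+1)$ elements, each of which must support at most one bar. The pattern thus occurs with probability
\begin{equation}\label{eqpattern}
 t e^{-t} \, \big( (1+t)e^{-t} \big)^{(d-1)(k+1)} \prod_{e \in E(S)} \frac{t^{n_e} e^{-t}}{n_e!} \; = \; g(t)^{k+1} \prod_{e \in E(S)} \frac{t^{n_e - 1}}{n_e!} \, ,
\end{equation}
where $g(t) = t(1+t)^{d-1}e^{-dt}$. Since
$$
 \frac{g'(t)}{g(t)} = \frac{1 - dt^2}{t(1+t)} \, ,
$$
the quantity (\ref{eqpattern}) is non-decreasing on $(0,d^{-1/2}]$.

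Given that the pattern occurs, the heights of the bars on $S$ and $f$ are independent and uniform on $[0,t)$. Whether the bar on $f$ is an exit depends only on the order of these heights, so the conditional probability that it is an exit does not depend on $t$. Summing over patterns, we find that $m(t)$ is a combination of the functions (\ref{eqpattern}) with non-negative coefficients that do not depend on $t$. \qed

\end{document}
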